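\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title[Spectral convolutions and integrality]
{Spectrality of self-affine infinite convolutions on $\R^d$ and integrality of the expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an expanding real $d\times d$ matrix, let $D\subset\R^d$ be a finite set with at least two elements, and let
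$$
\mu_{M,D}=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\delta_{M^{-3}D}*\cdots .
$$
{\L}aba and Wang conjectured that, for $d=1$, this measure can be spectral only if $M$ is an integer. This was proved recently by Lu and Li. We prove an integrality theorem in every dimension, for arbitrary real digits. If $M$ is rational, then $\mu_{M,D}$ is spectral for some $D$ if and only if some eigenvalue of $M$ is an algebraic integer. If $M$ has algebraic eigenvalues, then spectrality forces the characteristic polynomial of a power of $M$ to have a monic factor with integer coefficients. The necessity comes from an estimate that holds uniformly for all orthogonal sets of exponentials.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\mu$ be a compactly supported Borel probability measure on $\R^d$. We call $\Lambda\subset\R^d$ an \emph{orthogonal set} of $\mu$ if the functions $e^{2\pi i\langle\lambda,\cdot\rangle}$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu)$. If they also span $L^2(\mu)$, then $\Lambda$ is a \emph{spectrum} and $\mu$ is a \emph{spectral measure}.

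The subject began with Fuglede's conjecture \cite{Fug} that Lebesgue measure on a set is spectral exactly when the set tiles by translations. Tao \cite{Tao} disproved it in high dimensions, and Zhang \cite{Zha} has given planar counterexamples. Jorgensen and Pedersen \cite{JP} found the first singular continuous spectral measure. Since then many infinite convolutions have been shown to be spectral; see for instance \cite{Str,AH}. For convolutions built from finitely many arithmetic progressions, under a coprimality assumption, Wu and Xiao \cite{WX} characterized spectrality by divisibility conditions and a list of exceptional words. In these works the expansions are integers by assumption. This paper asks how much integrality is \emph{forced} by the existence of a spectrum.

Let $M$ be a real $d\times d$ matrix that is \emph{expanding}, i.e., all of its eigenvalues have modulus greater than one. Let $D\subset\R^d$ be a finite set with $N=\#D\ge2$. Writing $\delta_E$ for the uniform probability measure on a finite set $E$, put
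\begin{equation}\label{eq:mu}
\mu_{M,D}=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\delta_{M^{-3}D}*\cdots .
\end{equation}
This is the self-affine measure of the maps $x\mapsto M^{-1}(x+a)$, $a\in D$, with equal weights. Unequal weights never give a spectral measure \cite{DC}, so nothing is lost by considering only \eqref{eq:mu}. We write $M^*$ for the transpose of $M$. The basic sufficient condition is the following.

\begin{thm}[\cite{DHL}]\label{thm:DHL}
Suppose that $M$ is an integer matrix, that $D,D'\subset\Z^d$ both have $N$ elements, and that the matrix $N^{-1/2}\big(e^{2\pi i\langle M^{-1}a,b\rangle}\big)_{a\in D,b\in D'}$ is unitary. Then $\mu_{M,D}$ is spectral.
\end{thm}

In the opposite direction, {\L}aba and Wang \cite{LW} conjectured that on the line the expansion must be an integer. Dai \cite{Dai} proved this for two digits, and An and Wang \cite{AW} proved it when the zeros of $\widehat{\delta_D}$ lie in a lattice; see also \cite{ALW}. It was recently settled by Lu for integer digits and by Li for real digits.

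\begin{thm}[\cite{Lu,Li}]\label{thm:LL}
If $d=1$ and $\mu_{M,D}$ is spectral, then $M\in\Z$.
\end{thm}

In higher dimensions there are results for particular digit sets, such as \cite{DFY}, and the related question of the open set condition is treated in the plane in \cite{Pl}. We know of no integrality theorem for arbitrary digit sets when $d\ge3$. One cannot expect $M$ itself to be similar to an integer matrix (Example \ref{ex:1}). The right condition concerns a factor of the characteristic polynomial $\chi_M$.

\begin{defi}
An \emph{integral factor} of $\chi_M$ is a nonconstant monic polynomial in $\Z[X]$ that divides $\chi_M$ in $\R[X]$. We call $M$ \emph{nondegenerate} if its eigenvalues are algebraic and, among the eigenvalues and their Galois conjugates, no two distinct numbers have a root of unity as their quotient.
\end{defi}

Every matrix with algebraic eigenvalues has a nondegenerate power. Our main result is as follows.

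\begin{thm}\label{thm:main}
Let $M$ be an expanding $d\times d$ matrix. Suppose that $\chi_M$ has rational coefficients, or that $M$ is nondegenerate. Then the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\mu_{M,D}$ is a spectral measure for some finite $D\subset\R^d$ with $\#D\ge2$.
\item $\chi_M$ has an integral factor.
\end{enumerate}
When $\chi_M\in\Q[X]$, condition (ii) says that some eigenvalue of $M$ is an algebraic integer.
\end{thm}

No assumption is made on the number or the arithmetic of the digits, on overlaps, or on the zeros of $\widehat{\delta_D}$. The matrix may be reducible and may have Jordan blocks. For the remaining matrices with algebraic eigenvalues we obtain the necessary condition for a power.

\begin{thm}\label{thm:alg}
Let $M$ be an expanding matrix with algebraic eigenvalues. If $\mu_{M,D}$ is spectral, then $\chi_{M^r}$ has an integral factor whenever $M^r$ is nondegenerate.
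\end{thm}

Every spectrum $\Lambda$ satisfies $\sum_{\lambda\in\Lambda}|\widehat\mu_{M,D}(M^{*-n}\lambda)|^2=N^n$ for all $n$ (Lemma \ref{lem:pars}). Both theorems will follow once we show that, without an integral factor, all orthogonal sets fall far short of this.

\begin{thm}\label{thm:bessel}
Let $M$ be expanding and nondegenerate, and suppose that $\chi_M$ has no integral factor. For every $A>0$ there is $n_0=n_0(M,D,A)$ such that every orthogonal set $\Lambda$ of $\mu_{M,D}$ satisfies
$$
N^{-n}\sum_{\lambda\in\Lambda}\big|\widehat\mu_{M,D}(M^{*-n}\lambda)\big|^2\le n^{-A}\qquad(n\ge n_0).
$$
\end{thm}

The next corollary treats similarities with rotations, and gives new cases of the conjecture of Deng and Chen \cite{DC} that spectral self-affine measures satisfy the open set condition.

\begin{cor}\label{cor}
Suppose that $\mu_{M,D}$ is spectral.
\begin{enumerate}[(i)]
\item Let $M=\rho^{-1}O$ with $0<\rho<1$ and $O$ orthogonal. If $M$ has algebraic eigenvalues, then $\rho^{-k}\in\Z$ for some $k\ge1$. If $M$ has rational entries, then $\rho^{-2}\in\Z$.
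\item If $M$ and $D$ are rational and $\chi_M$ is irreducible over $\Q$, then $M$ and $D$ are integral in a suitable basis, and the open set condition holds.
\end{enumerate}
\end{cor}

\begin{rem}
The outline of the proof goes back to Dai \cite{Dai} and is also used in \cite{AW,Lu,Li}. One groups the frequencies by size, shows that each group stays orthogonal when some convolution factors are deleted, and gains from the Fourier decay of the deleted factors. On the line, once the digits are known to be integers, the zeros of $\widehat{\delta_D}$ form a finite set modulo $\Z$, and divisibility shows which factors can be deleted. In higher dimensions the zeros may form real algebraic varieties in a torus, and there need be no factor that can be deleted for the whole group.

We replace this step by a recursion of bounded length for the norm of a Gram matrix. Its length is controlled by unit equations, and each stage loses a power of the logarithm of the size of the frequencies. The logarithmic decay of \cite{GM,VY} cannot pay for this loss, so we prove a superlogarithmic bound with the subspace theorem. That argument combines the Erd\H{o}s--Kahane nearest-integer method with the way the subspace theorem is used to count nonzero digits, as in \cite{BK}. The splitting of an inequality relation by random signs in Section \ref{sec:4} is a standard device of communication complexity; see \cite{HHH}.
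\end{rem}

\begin{rem}
The method needs a multiplicative group of finite rank, and it does not cover matrices with transcendental eigenvalues. We also do not prove that $r=1$ can always be taken in Theorem \ref{thm:alg}, nor the Deng--Chen conjecture in general.
\end{rem}

Section \ref{sec:2} collects the results we quote and some facts about linear recurrences. Section \ref{sec:3} studies the size and the zeros of the Fourier transform. Theorem \ref{thm:bessel} is proved in Section \ref{sec:4}. Section \ref{sec:5} contains the remaining proofs and some examples.

\section{\bf Preliminaries}\label{sec:2}

Write $e(t)=e^{2\pi it}$, $\mu=\mu_{M,D}$ and $\Delta=(D-D)\setminus\{0\}$. Let $L$ be the product of the primes $p\le N$. We give $\C^D$ the inner product $\langle y,z\rangle=N^{-1}\sum_a y_a\overline{z_a}$. For $x,\tau\in\R^d$ and $k\in\Z$ put
$$
u_k(x,\tau)=\langle x,M^{-k}\tau\rangle,\qquad u(x,\tau)=(u_k(x,\tau))_{k\in\Z},\qquad v_k(x)=\big(e(u_k(x,a))\big)_{a\in D}.
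$$
Each $v_k(x)$ is a unit vector, and
$$
\widehat\mu(\xi-\xi')=\prod_{k\ge1}\langle v_k(\xi),v_k(\xi')\rangle .
$$
We refer to the index $k$ as a \emph{level}. We say that $x$ has a \emph{zero at level $k$} if $\sum_{a\in D}e(u_k(x,a))=0$. The factors above tend to $1$ exponentially fast. Hence the difference of two distinct points of an orthogonal set has a zero at some level $k\ge1$.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 3.3]{DC}; see also \cite[Section 2.1]{Li}}]\label{thm:DC}
If $\mu_{M,D}$ is spectral, then the digits $a_k$ of the random point $\sum_{k\ge1}M^{-k}a_k$ are almost surely equal to Borel functions of that point. If moreover $M$ and $D$ are integral, then the open set condition holds.
\end{thm}

The following identity is also contained in \cite[Theorem 1.1]{ALW}.

\begin{lem}\label{lem:pars}
If $\Lambda$ is a spectrum of $\mu$, then $\sum_{\lambda\in\Lambda}|\widehat\mu(M^{*-n}\lambda)|^2=N^n$ for all $n\ge1$.
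\end{lem}

\begin{proof}
Let $E$ be the set of points whose first $n$ digits form a fixed word. By Theorem \ref{thm:DC}, $\mu|_E$ is a translate of $N^{-n}$ times the image of $\mu$ under $M^{-n}$. So $\mu(E)=N^{-n}$, and the Fourier coefficient of $1_E$ at $\lambda$ has modulus $N^{-n}|\widehat\mu(M^{*-n}\lambda)|$. Now apply Parseval's identity.
\end{proof}

A vanishing sum is \emph{minimal} if no proper nonempty subsum vanishes. We use four theorems from number theory.

\begin{thm}\label{thm:NT}
\begin{enumerate}[(a)]
\item {\rm(Mann \cite{Man})} In a minimal vanishing sum of at most $N$ roots of unity, the quotient of any two terms is an $L$-th root of unity.
\item {\rm(Schmidt \cite{Sch})} Consider a nonzero complex linear recurrence $(u_k)_{k\in\Z}$ such that no quotient of two distinct characteristic roots is a root of unity. The number of $k$ with $u_k=0$ is bounded in terms of the order alone.
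\item {\rm(Evertse, Schlickewei and Schmidt \cite{ESS})} Let $\Gamma\subset(\C^\times)^l$ be a subgroup of finite rank and let $c_1,\dots,c_l\in\C^\times$. The number of solutions $z\in\Gamma$ of $c_1z_1+\dots+c_lz_l=1$ with no vanishing subsum on the left is bounded in terms of $l$ and the rank of $\Gamma$.
\item {\rm(Evertse \cite[Theorem 2]{Ev}; see \cite[Chapter 6]{EG})} Let $F$ be a number field, with absolute values normalized by the product formula. Let $S$ be a finite set of places containing the infinite ones, and let $\fq\in S$, $l\ge0$ and $\epsilon>0$. There is $c>0$ such that all $S$-integers $x_0,\dots,x_l$ with no vanishing nonempty subsum satisfy
$$
|x_0+\dots+x_l|_\fq\prod_{i}\prod_{v\in S}|x_i|_v\ \ge\ c\,\max_i|x_i|_\fq\,\Big(\prod_{v\in S}\max_i|x_i|_v\Big)^{-\epsilon}.
$$
\end{enumerate}
\end{thm}

From here to the end of Section \ref{sec:4}, \emph{$M$ is nondegenerate and $\chi_M$ has no integral factor}. The letters $c$ and $C$ denote positive constants that depend only on $M$ and $D$ and may change from line to line.

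Choose $g\in\Z[X]$ with $g(M^{-1})=0$ whose roots are the eigenvalues of $M^{-1}$ and their conjugates, and let $h=\deg g$. No root of $g$ is zero or a root of unity. Write $g=g_0g_1$ in $\Z[X]$, where $g_0$ contains exactly the roots whose inverses are algebraic integers.

Let $\sigma$ be the shift, $(\sigma u)_k=u_{k+1}$. Let $\cS$ be the space of real two-sided sequences with $g(\sigma)u=0$, and let $\cS_M$ be the subspace annihilated by $\chi_{M^{-1}}(\sigma)$. Then $u(x,\tau)\in\cS_M$, and all eigenvalues of $\sigma$ on $\cS_M$ have modulus less than one. We have $\cS=\ker g_0(\sigma)\oplus\ker g_1(\sigma)$, and the two projections are polynomials in $\sigma$ with rational coefficients. We write $\tilde u$ for the component of $u$ in $\ker g_1(\sigma)$. A sequence is \emph{rational} if all its terms are.

\begin{lem}\label{lem:rec}
There is an integer $K_0$ such that the following hold for $u\in\cS$.
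\begin{enumerate}[(i)]
\item If $u$ vanishes at $K_0$ levels, then $u=0$.
\item If $u_k$ is constant modulo $\Q$ on a set of $K_0$ levels, then $u$ is rational.
\item If $u_k\in\Z$ at $K_0$ levels in an integer interval $[a,a+\ell]$, then there is an integer $1\le Q\le e^{C(\ell+1)}$ with $Qu_k\in\Z$ for $a\le k\le a+\ell+h$.
\item If $u\in\cS_M$ is rational, then $u=\tilde u$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm:NT}(b), we can choose $K_0$ so that a nonzero sequence annihilated by $(\sigma-1)g(\sigma)$ has fewer than $K_0$ zeros. This gives (i).

For (ii), let $\phi:\R\to\Q$ be $\Q$-linear with $\phi(1)=0$. The sequence $(\phi(u_k))$ lies in $\cS$ and is constant on $K_0$ levels. So it is constant, and it is zero because $g(1)\ne0$. As $\phi$ is arbitrary, $u$ is rational.

For (iii), each $u_k$ in the stated range is a linear form in $u_a,\dots,u_{a+h-1}$. The coefficients of these forms are rational, with a common denominator and numerators bounded by $e^{C(\ell+1)}$. By (i), the $K_0$ forms at the given levels have rank $h$. Apply Cramer's rule.

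For (iv), the sequence $u-\tilde u$ is rational, so its minimal polynomial is rational. It divides both $g_0$ and $\chi_{M^{-1}}$. If it had a root $\gamma$, the minimal polynomial of $\gamma^{-1}$ would be an integral factor of $\chi_M$. Hence $u=\tilde u$.
\end{proof}

We also need the $p$-adic size of rational sequences. Let $p$ be a prime with $p\le N$ or $p\mid g(0)$, and let $E$ be a splitting field of $g$ over $\Q_p$. Choose roots $\gamma_j$ of $g$, one for each value of $|\gamma|_p$ that occurs. Every rational $u\in\cS$ can be written uniquely as
\begin{equation}\label{eq:F}
u_k=\sum_j\gamma_j^kF_j(k),\qquad F_j\in\mathcal F_j .
\end{equation}
Here $\mathcal F_j$ is the $E$-span of the functions $k^i(\gamma/\gamma_j)^k$, where $\gamma$ is a root with $|\gamma|_p=|\gamma_j|_p$ and $i$ is less than its multiplicity. The $F_j$ depend additively on $u$. Put
$$
\|F\|=\sup_{k\in\Z}|F(k)|_p,\qquad \rho_j(k)=|\gamma_j|_p^k\,\|F_j\| .
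$$
All norms on the finite-dimensional space of solutions are equivalent, and $\|\cdot\|$ is shift invariant. Therefore
\begin{equation}\label{eq:norm}
c\max_j\rho_j(k)\le\max_{0\le i<h}|u_{k+i}|_p\le C\max_j\rho_j(k)\qquad(k\in\Z).
\end{equation}

Given $\nu\ge1$ and $s\ge2$, we call a level $k\in[1,s]$ \emph{regular} for a tuple $(F_j)$ if the following two conditions hold:
\begin{itemize}
\item $|F_j(k)|_p\ge s^{-\nu}\|F_j\|$ for all $j$;
\item no two of the nonzero numbers $\rho_j(k)$ have a quotient in $[s^{-\nu},s^\nu]$.
\end{itemize}
At a regular level one term of \eqref{eq:F} dominates the others, so
\begin{equation}\label{eq:reg}
s^{-\nu}\max_j\rho_j(k)\le\Big|\sum_j\gamma_j^kF_j(k)\Big|_p\le\max_j\rho_j(k).
\end{equation}

\begin{lem}\label{lem:padic}
One can fix $\nu$ so that, for each of these primes, every $s\ge2$ and every tuple $(F_j)$, the irregular levels in $[1,s]$ are covered by at most $C$ intervals of length $C\log s$.
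\end{lem}

\begin{proof}
The numbers $|\gamma_j|_p$ are distinct, so the second condition fails only on such intervals.

For the first condition, choose $r\ge1$ such that each $(\gamma/\gamma_j)^{rz}$ above is a power series in $z$ converging on the closed unit disc. For $0\le a<r$ and $F\in\mathcal F_j$, the function $F(a+rz)$ is then such a series. It is nonzero if $F\ne0$, because the numbers $(\gamma/\gamma_j)^r$ are distinct by nondegeneracy. By compactness of the unit sphere of $\mathcal F_j$, its Gauss norm is at least $c\|F\|$ and its Weierstrass degree is at most $C$. The Weierstrass preparation theorem gives
$$
|F(a+rz)|_p\ge c\|F\|\prod_i|z-z_i|_p\qquad(z\in\Z)
$$
with at most $C$ points $z_i\in\overline E$. For each $z_i$, at most one integer $z\in[0,s]$ has $|z-z_i|_p<1/s$. Thus for large $\nu$ the first condition fails at no more than $C$ levels.
\end{proof}

\section{\bf Size and zeros of the Fourier transform}\label{sec:3}

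Fix a large integer $n$. For $k\le n$, let $f_k\in\C^D$ be $\sqrt N$ times the indicator of a fixed digit. For $k>n$, let $f_k$ be the constant vector $1$. These are unit vectors. Put $\theta_k(\xi)=|\langle v_k(\xi),f_k\rangle|$. Then $\theta_k(\xi)^2=1/N$ for $k\le n$, and
\begin{equation}\label{eq:theta}
\prod_{k\ge1}\theta_k(\xi)^2=N^{-n}|\widehat\mu(M^{*-n}\xi)|^2 .
\end{equation}

The \emph{depth} of $\xi\in\R^d$ is the least integer $s\ge n$ such that
$$
|\tilde u_k(\xi,\tau)|\le\tfrac13\qquad\text{for all }k\ge s\text{ and }\tau\in\Delta .
$$
It is finite, since $\tilde u(\xi,\tau)\in\cS_M$. Given $s\ge n$, put $R=2\#\Delta+1$ and $t=s^{1/(2R+1)}$, and define the \emph{windows}
$$
T_i=\{k\in\Z:\ t^{2i-1}\le s-k\le t^{2i}\},\qquad 1\le i\le R .
$$
They are disjoint subsets of $[1,s]$. The first lemma shows that each window by itself gives a large gain.

\begin{lem}\label{lem:decay}
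Let $A>0$. If $n$ is large in terms of $M$, $D$ and $A$, then every $\xi$ of depth $s$ satisfies $\prod_{k\in T_i}\theta_k(\xi)^2\le s^{-A}$ for $1\le i\le R$.
\end{lem}

\begin{proof}
If $s=n$, the product equals $N^{-\#T_i}$ and we are done. Let $s>n$, and choose $\tau\in\Delta$ such that $u=u(\xi,\tau)$ has $|\tilde u_{s-1}|>1/3$. Put $w=g_0(\sigma)u=g_0(\sigma)\tilde u$. Let $\mathbf w_k$ be the vector of the $\deg g_1$ consecutive terms of $w$ starting at $w_k$. Since $g_0(\sigma)$ is invertible on $\ker g_1(\sigma)$, we have $c\le\|\mathbf w_s\|\le C$. Since $w\in\cS_M$, there is $c_0>0$ with
\begin{equation}\label{eq:grow}
e^{c_0j}\le\|\mathbf w_{s-j}\|\le e^{Cj}\qquad(j\ge C).
\end{equation}
Let $a_k$ be an integer nearest to $w_k$, and define $\mathbf a_k$ in the same way as $\mathbf w_k$. The integers $b_k=(g_1(\sigma)a)_k$ are bounded by $C$. Moreover
$$
\mathbf a_k=B\mathbf a_{k+1}+b_k\mathbf e ,
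$$
where $\mathbf e$ is a fixed rational vector and $B$ is a fixed invertible rational matrix. The eigenvalues of $B$ are the inverses of the roots of $g_1$, so none is an algebraic integer.

\smallskip
\noindent\textbf{Claim.} \emph{There is an integer $K\ge2$, depending only on $M$ and $D$, with the following property. For every $l$ and all $J\ge J_0(M,D,l)$, we have $b_k\ne0$ for more than $l$ values of $k\in[s-KJ,s-J)$.}

\begin{proof}[Proof of the Claim]
Suppose there are at most $l$ such values, and put $j=KJ$. The constants $c$, $c_i$ and $C$ below do not depend on $K$ or $l$. We have
$$
\mathbf a_{s-j}=B^{j-J}\mathbf a_{s-J}+\sum_{s-j\le k<s-J}b_kB^{k-s+j}\mathbf e .
$$
Let $F\subset\C$ be the splitting field of $g_1$, and fix a Jordan basis of $B$ over $F$. Fix a finite set $S$ of places, containing the infinite ones, such that the eigenvalues of $B$ are $S$-units and $\mathbf e$ and the coordinate functionals have $S$-integral entries.

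By \eqref{eq:grow}, some coordinate $\alpha$ of $\mathbf a_{s-j}$ in this basis has $|\alpha|\ge e^{c_0j/2}$ when $J$ is large. Let $\beta$ be the eigenvalue of the corresponding block. Then
$$
\alpha=\sum_i x_i,\qquad x_i=y_i\beta^{n_i},\qquad 0\le n_i\le j,
$$
with at most $l+1$ terms. The $y_i$ are $S$-integers, and for all $v\in S$ we have $|y_0|_v\le e^{CJ}j^C$ and $|y_i|_v\le j^C$ for $i\geq1$. After deleting vanishing subsums we may assume that none remains. The product formula then gives $|y_i|_v\ge e^{-CJ}j^{-C}$ for $v\in S$.

Some $x_i$ has modulus at least $e^{c_0j/2}/(l+1)$. If $K$ is large, this forces $n_i\ge c_1j$ for all large $J$. As $\beta$ is not an algebraic integer, there is a finite place $\fq\in S$ with $|\beta|_\fq>1$. Hence
$$
\max_i|x_i|_\fq\ge e^{c_2j-CJ}j^{-C},\qquad
\prod_i\prod_{v\in S}|x_i|_v\le e^{CJ}j^{C(l+1)},\qquad
\prod_{v\in S}\max_i|x_i|_v\le e^{Cj}.
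$$
Theorem \ref{thm:NT}(d), with a small fixed $\epsilon$, yields
$$
|\alpha|_\fq\ge c(l)\,e^{c_2j/2-CJ}\,j^{-C(l+2)} .
$$
If $K$ is large, the right side tends to infinity with $J$. But $\alpha$ is a fixed linear form in the integer vector $\mathbf a_{s-j}$, so $|\alpha|_\fq\le C$. This proves the Claim.
\end{proof}

Since $b=g_1(\sigma)(a-w)$ and $w=g_0(\sigma)u$, the condition $b_k\ne0$ implies that $\operatorname{dist}(u_{k'},\Z)\ge c$ for some $k'\in[k,k+h]$. At such a level, $\theta_{k'}(\xi)^2\le1-c$. This is clear if $k'\le n$. If $k'>n$, it follows from
$$
\theta_{k'}(\xi)^2=1-\frac2{N^2}\sum_{a,a'\in D}\sin^2\big(\pi u_{k'}(\xi,a-a')\big).
$$
The window $T_i$, with its last $h$ levels removed, contains at least $c\log s$ disjoint intervals $[s-KJ,s-J)$ with $J\ge t$. By the Claim, for any fixed $l$ and large $n$, it therefore contains at least $cl\log s$ levels with $\theta_k(\xi)^2\le1-c$. Take $l$ large in terms of $A$.
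\end{proof}

The next lemma shows that a nonzero sequence cannot take many integer values in two different windows.

\begin{lem}\label{lem:two}
There is an integer $K_1$ such that the following holds for all large $s$. Let $u\in\cS_M$ satisfy $|\tilde u_k|\le2/3$ for $k\ge s$. If $u_k\in\Z$ at $K_1$ levels of $T_i$ and at $K_1$ levels of $T_j$, where $i<j$, then $u=0$.
\end{lem}

\begin{proof}
Take $K_1\ge K_0$. By Lemma \ref{lem:rec}, $u$ is rational and $u=\tilde u$. Suppose $u\ne0$. For a suitable divisor $g_2\in\Z[X]$ of $g_1$, the sequence $w=g_2(\sigma)u$ is nonzero and has an irreducible minimal polynomial. So
$$
w_k=\operatorname{Tr}_{\Q(\beta)/\Q}(\alpha\beta^{s-k}),
$$
where $\beta^{-1}$ is a root of $g_1$ and $0\ne\alpha\in\Q(\beta)$. Using the dual basis for the trace, we see that $\alpha\beta^{s-k}$ is a linear combination of $u_k,\dots,u_{k+h-1}$. Its coefficients lie in $\Q(\beta)$, are independent of $k$, and come from a fixed finite set. Choose a prime $p\mid g(0)$ and an embedding of $\Q(\beta)$ in $\overline{\Q}_p$ with $|\beta|_p>1$.

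Lemma \ref{lem:rec}(iii), applied to the levels in $T_i$, gives $Q\le e^{Ct^{2i}}$ such that $Qu_s,\dots,Qu_{s+h-1}$ are integers. They have modulus at most $Q$. Thus a fixed multiple of $Q\alpha$ is a nonzero algebraic integer whose conjugates have modulus at most $CQ$. Taking norms, we get $|\alpha|_p\ge e^{-Ct^{2i}}$.

We next find $k\in T_j$ with $\max_{0\le l<h}|u_{k+l}|_p\le s^C$. If one of the $K_1$ given levels in $T_j$ is regular for $u$, this follows from \eqref{eq:reg} and \eqref{eq:norm}. Otherwise, by Lemma \ref{lem:padic} and for $K_1$ large, $K_0$ of these levels lie in an interval of length $C\log s$, and it follows from Lemma \ref{lem:rec}(iii).

For this $k$ we have $|\alpha\beta^{s-k}|_p\le Cs^C$. Hence $t^{2j-1}\le s-k\le Ct^{2i}+C\log s$, which is false for large $s$.
\end{proof}

We now classify zeros. For given $s$ and $\tau\in\Delta$, define the subgroup
$$
H_\tau=\big\{x\in\R^d:\ u(x,\tau)\text{ is rational, and }|u_k(x,\tau)|_p\le e^{C_1s}\text{ for }1\le k\le s,\ p\le N\big\}.
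$$
By Lemma \ref{lem:rec}, we can fix $C_1$ so that
\begin{equation}\label{eq:H}
u_k(x,\tau)\in\Z\text{ at $K_0$ levels in }[1,s]\quad\Longrightarrow\quad x\in H_\tau .
\end{equation}

\begin{defi}
Let $x$ have a zero at level $k$. Divide $D$ into classes by the relation $u_k(x,a-b)\in L^{-1}\Z$. The zero is \emph{cyclotomic} if the sum of $e(u_k(x,a))$ over each class vanishes. In that case $u_k(x,\tau)\in L^{-1}\Z\setminus\Z$ for some $\tau\in\Delta$. A cyclotomic zero is \emph{tame} if $k\le s$ and $x\in H_\tau$ for at least one such $\tau$.
\end{defi}

Suppose a zero is not cyclotomic. Split the sum into minimal vanishing subsums and apply Theorem \ref{thm:NT}(a). We obtain $D_0\subset D$ and $a,b\in D_0$ such that
\begin{equation}\label{eq:wild}
\sum_{a'\in D_0}e(u_k(x,a'))=0\ \text{ is minimal},\qquad u_k(x,a-b)\notin\Q .
\end{equation}

By a \emph{cell} we mean a set $(x_0+H)\setminus(H_1\cup\dots\cup H_l)$, where $H,H_1,\dots,H_l$ are subgroups of $\R^d$. We call $l$ its \emph{order}. Tame zeros are determined by a small number of cells.

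\begin{lem}\label{lem:cells}
For large $s$ there are a colouring of $\R^d$ with at most $s^C$ colours, and a partition of $\R^d\setminus\{0\}$ into at most $s^C$ cells of order at most $C\log s$, with the following property. To each cell $\Omega$ corresponds a set $Z_\Omega\subset[1,s]$ such that, whenever $\xi$ and $\xi'$ have the same colour and $\xi-\xi'\in\Omega$, the tame zeros of $\xi-\xi'$ are exactly at the levels in $Z_\Omega$.
\end{lem}

\begin{proof}
For $\tau\in\Delta$, $p\le N$ and $x\in H_\tau$, let $F_j$ be the components \eqref{eq:F} of $u(x,\tau)$. They are additive in $x$. By \eqref{eq:norm}, $\|F_j\|\le e^{C_2s}$ for a constant $C_2$. Call $F_j$ \emph{negligible} if $\|F_j\|\le e^{-C_2s}$. We enlarge $C_2$ so that negligible components have $\rho_j(k)\le1$ on $[1,s]$.

\emph{The colouring.} Fix $\tau$ and $p$, and suppose that $|\gamma_j|_p=1$ for some $j$. Define subgroups of $H_\tau$ by
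$$
H^+=\{\|F_j\|\le ps^\nu\},\qquad H^-=\{\|F_j\|<p\}.
$$
Since $\mathcal F_j$ is finite-dimensional over $\Q_p$, the index $[H^+:H^-]$ is at most $s^C$. Choose a base point in each coset of $H^+$ in $\R^d$. Colour $\xi$ by the class in $H^+/H^-$ of its difference from the base point of its coset. Take the common refinement over all $\tau$ and $p$. Then two points of the same colour never have their difference in one of the sets $H^+\setminus H^-$.

\emph{The partition.} First divide the nonzero points $x$ according to the set of $\tau$ with $x\in H_\tau$. For each such $\tau$ and all $p\le N$ and $j$, divide further according to the ball that contains $F_j$. The balls used are the negligible ball and the disjoint balls
$$
\{F':\|F'-F\|<s^{-\nu}\|F\|\},\qquad e^{-C_2s}<\|F\|\le e^{C_2s}.
$$
The norm takes at most $Cs$ values in this range, so we get at most $s^C$ pieces. Each is a cell of order at most $\#\Delta+1$.

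Fix a piece. Replace the negligible components by zero. Let $\mathcal C$ be the set of $k\in[1,s]$ such that, for one of the above pairs $(\tau,p)$, either $k$ is irregular for the resulting tuple, or $p\le\rho_j(k)\le ps^\nu$ for some $j$ with $|\gamma_j|_p\ne1$. By the ultrametric inequality, $\mathcal C$ is the same for all $x$ in the piece. By Lemma \ref{lem:padic}, $\#\mathcal C\le C\log s$.

Let $x$ be a point of the piece that is a difference of two points of the same colour. Suppose $x$ has a tame zero at a level $k\notin\mathcal C$. As $L$ is squarefree, $|u_k(x,\tau)|_p=p$ for some $p\le N$ and some $\tau$ with $x\in H_\tau$. Removing the negligible components does not change this absolute value. So \eqref{eq:reg} gives $p\le\rho_j(k)\le ps^\nu$ for some $j$. Since $k\notin\mathcal C$, we must have $|\gamma_j|_p=1$, and then $x\in H^+\setminus H^-$. This is impossible. Hence all tame zeros of $x$ lie in $\mathcal C$.

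Finally, subdivide the piece by recording, for all $k\in\mathcal C$ and $\tau\in\Delta$, whether $u_k(x,\tau)\in L^{-1}\Z$ and, if so, its class modulo $\Z$. This produces at most $(L+1)^{\#\Delta\,\#\mathcal C}\le s^C$ cells of order at most $C\log s$. The record determines which levels in $\mathcal C$ carry a tame zero.
\end{proof}

The last lemma deals with zeros that are not cyclotomic. Many of them together force a new rationality relation.

\begin{lem}\label{lem:ess}
There is an integer $K_2$ with the following property. Let $X\subset\R^d$, and let $\sim$ be an equivalence relation on $D$. Suppose that for each of $K_2$ levels $k$ there is $y\in\C^D$ such that, for every $\xi\in X$, the sum $\sum_{a\in D}y_ae(u_k(\xi,a))$ vanishes but its subsum over some class does not. Then $X$ is a union of at most $N^{2N}$ sets $Y$, for each of which there are $a\not\sim b$ such that $u(\xi-\xi',a-b)$ is rational for all $\xi,\xi'\in Y$.
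\end{lem}

\begin{proof}
Suppose the conclusion fails. Then we can choose $\xi_1,\dots,\xi_N\in X$ successively so that none of the sequences
\begin{equation}\label{eq:w}
u(\xi_i,a-b)+\sum_{l<i}u(\xi_l,\tau_l),\qquad a\not\sim b,\quad\tau_l\in D-D,
\end{equation}
is rational. Indeed, the choices forbidden for $\xi_i$ form at most $N^{2i}$ sets of the kind described in the conclusion.

Fix one of the $K_2$ levels $k$. The vectors $v_k(\xi_1),\dots,v_k(\xi_N)$ lie in the hyperplane defined by $y$. Let $i$ be the first index such that $v_k(\xi_i)$ is in the span of the preceding vectors. The restriction of $v_k(\xi_i)$ to some class is not in this hyperplane, and so not in that span.

Consider the matrix with rows $v_k(\xi_1),\dots,v_k(\xi_i)$. All its $i\times i$ minors vanish. By the previous paragraph, in the expansion of one of them, the terms whose last-row entry comes from a certain class have a nonzero sum. Split this expansion into minimal vanishing subsums. One of these must contain two terms whose last-row entries come from different classes. Their quotient is $\pm e(w_k)$ for a sequence $w$ of the form \eqref{eq:w}.

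There are boundedly many possibilities for $i$, the minor, the subsum and the two terms. The numbers $u_k(\xi_l,a)$, with $k\in\Z$, $l\le N$ and $a\in D$, span a $\Q$-vector space of dimension at most $N^2h$. So all terms, for all levels, lie in one multiplicative group of rank at most $N^2h$. By Theorem \ref{thm:NT}(c), for each possibility the number $e(w_k)$ takes boundedly many values. If $K_2$ is large, some $w$ of the form \eqref{eq:w} is therefore constant modulo $\Z$ on $K_0$ levels. By Lemma \ref{lem:rec}(ii) it is rational, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:bessel}}\label{sec:4}

Let $A>0$, let $n$ be large, and let $\Lambda$ be an orthogonal set. For $\xi$ of depth $s$, let $m(\xi)$ be the number of levels $k>s$ with $\theta_k(\xi)^2\le1/2$. This number is finite. Fix $s\ge n$ and $m\ge0$. Let $X_0\subset\Lambda$ be a nonempty finite set whose points all have depth $s$, have $m(\xi)=m$, and have the same colour in Lemma \ref{lem:cells}. We will show that
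\begin{equation}\label{eq:goal}
\sum_{\xi\in X_0}\prod_{k\ge1}\theta_k(\xi)^2\le s^{C}(m+1)^C\,s^{-A}2^{-m},
\end{equation}
where $C$ does not depend on $A$. Summing over the colours, over $m\ge0$ and over $s\ge n$, and using \eqref{eq:theta}, we then get the bound $Cn^{C-A}$ for the sum in Theorem \ref{thm:bessel}. As $A$ is arbitrary, this proves the theorem.

\medskip
\noindent\textbf{Step 1. Gram matrices.}
For $V\subset[1,s]$ and $\xi\in X_0$, put
$$
E^V_\xi=\Big(\prod_{k\ge1,\ k\notin V}\theta_k(\xi)\Big)\bigotimes_{k\in V}v_k(\xi).
$$
For $X\subset X_0$, let $b(X,V)$ be the operator norm of the Gram matrix of $(E^V_\xi)_{\xi\in X}$. Equivalently, it is the norm of the positive operator $\sum_{\xi\in X}E^V_\xi(E^V_\xi)^*$. The second description shows that
\begin{equation}\label{eq:sub}
1_X\le\sum_i c_i1_{Y_i},\quad c_i\ge0\qquad\Longrightarrow\qquad b(X,V)\le\sum_ic_i\,b(Y_i,V).
\end{equation}
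If $V\subset V'$, then up to a factor of modulus one, $E^V_\xi$ is obtained from $E^{V'}_\xi$ by taking the partial inner product with the unit vector $\bigotimes_{k\in V'\setminus V}f_k$. Hence
\begin{equation}\label{eq:mono}
b(X,V)\le b(X,V').
\end{equation}
The left side of \eqref{eq:goal} equals $b(X_0,\emptyset)$. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:eps}
\|E^V_\xi\|^2\le\varepsilon:=s^{-A}2^{-m}\qquad\text{whenever $V$ is disjoint from some window.}
\end{equation}

\medskip
\noindent\textbf{Step 2. Chains of subsets.}
We consider chains $X_0\supset X_1\supset\cdots$ of nonempty sets obtained by the moves defined below. Each chain has a set $V$ of \emph{visible} levels. It consists of $[1,s]$ with the closed windows removed, and at the start all windows are closed.

Let $X$ be the current set. A \emph{move at level $k\ge1$ with pivot $\xi^*\in X$} replaces $X$ by a nonempty subset $Y$ such that $\xi-\xi^*$ has a zero at level $k$ for every $\xi\in Y$, and such that one of the following holds.
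\begin{enumerate}
\item[(I)] For some $\tau\in\Delta$ and $z\in L^{-1}\Z\setminus\Z$, we have $u_k(\xi-\xi^*,\tau)\equiv z\pmod1$ for all $\xi\in Y$. If $k\in V$, we also require that $\xi-\xi^*\notin H_\tau$ for all $\xi\in Y$. We call this a \emph{$\tau$-move}.
\item[(II)] For some fixed $D_0$, $a$ and $b$, condition \eqref{eq:wild} holds with $x=\xi-\xi^*$ for all $\xi\in Y$.
\end{enumerate}
A window is opened, and stays open, as soon as $K_1$ of the $\tau$-moves for one and the same $\tau$ have been made at levels in that window. Thus $V$ increases along a chain.

The moves of type (II) are grouped into consecutive \emph{rounds} of $NK_2$ moves. At the start of a round, with current set $X'$, define an equivalence relation on $D$ by
$$
a\sim b\quad\Longleftrightarrow\quad u(\xi-\xi',a-b)\text{ is rational for all }\xi,\xi'\in X' .
$$
We check that Lemma \ref{lem:ess} applies to the current set when the round is complete. A move at level $k$ lowers the dimension of the span of $\{v_k(\xi):\xi\in X\}$, because the vectors that remain are orthogonal to $v_k(\xi^*)$. So a chain makes fewer than $N$ moves at any one level, and the round involves at least $K_2$ levels. For each move of the round take $y=1_{D_0}\,\overline{v_k(\xi^*)}$. Its digits $a$ and $b$ satisfy $a\not\sim b$. By minimality in \eqref{eq:wild}, the subsum over the class of $a$ does not vanish.

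Hence Lemma \ref{lem:ess} covers the current set by at most $N^{2N}$ subsets. As part of the last move of the round, we pass to any nonempty one of them. The next round starts there.

\medskip
\noindent\textbf{Step 3. Every chain has length at most $C$ and leaves a window closed.}
After each complete round, the relation $\sim$ has fewer classes. When it has only one class, no move of type (II) is possible. So there are at most $N^2K_2$ moves of type (II).

Fix $\tau\in\Delta$. After a $\tau$-move at level $k$, every difference $x$ of points of the current set has $u_k(x,\tau)\in\Z$. In particular, the $\tau$-moves occur at distinct levels. We count them in three groups.

\emph{Visible levels.} After $K_0$ such moves, all differences lie in $H_\tau$ by \eqref{eq:H}. No further $\tau$-move at a visible level is then possible.

\emph{Levels $k>s$.} After $K_0$ such moves, $u=u(x,\tau)$ is rational for every difference $x$, so $u=\tilde u$ by Lemma \ref{lem:rec}. All points have depth $s$, so $|u_k|\le2/3$ for $k\ge s$. The $K_0$ integer values are therefore zero, and $u=0$. No further $\tau$-move is possible.

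\emph{Closed windows.} At most $K_1$ of the $\tau$-moves are made in any one window while it is closed. Once $K_1$ of the $\tau$-moves have been made in each of two windows, Lemma \ref{lem:two} gives $u(x,\tau)=0$ for every difference $x$, and no further $\tau$-move is possible.

This bounds the length of the chain. It also shows that each $\tau$ opens at most two windows. Since $R=2\#\Delta+1$, some window stays closed. Thus \eqref{eq:eps} applies to every chain.

\medskip
\noindent\textbf{Step 4. The recursion.}
Consider a chain with current set $X$ and visible set $V$, and put $b=b(X,V)$. Let $b^*$ be the largest value of $b(Y,V')$ over all extensions of the chain by one move, where $Y$ and $V'$ are the new current and visible sets. Put $b^*=0$ if there is no such extension. We claim that
\begin{equation}\label{eq:recur}
b\le2\varepsilon+s^C(m+1)\,b^* .
\end{equation}

Let $G$ be the Gram matrix of $(E^V_\xi)_{\xi\in X}$. For each cell $\Omega$ of Lemma \ref{lem:cells}, let $G_\Omega$ be obtained from $G$ by keeping only the entries with $\xi-\xi'\in\Omega$. The diagonal of $G$ has norm at most $\varepsilon$. If $Z_\Omega$ meets $V$, then $G_\Omega=0$. Therefore
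\begin{equation}\label{eq:cellsum}
b\le\varepsilon+s^C\max\{\|G_\Omega\|:\ Z_\Omega\cap V=\emptyset\}.
\end{equation}

Fix such a cell $\Omega=(x_0+H)\setminus(H_1\cup\dots\cup H_l)$. For each $i\le l$, give the cosets of $H_i$ that meet $X$ independent uniform random signs, independently for different $i$. Let $\mathcal R$ be the set of pairs $(\xi,\xi')\in X\times X$ such that $\xi-\xi'\in x_0+H$ and, for every $i$, the $H_i$-cosets of $\xi$ and $\xi'$ have opposite signs.

A pair belongs to $\mathcal R$ with probability $2^{-l}$ if $\xi-\xi'\in\Omega$, and never otherwise. Also, $\mathcal R$ is a union of rectangles $P\times P'$ with pairwise disjoint row sets and pairwise disjoint column sets. Indeed, the $H$-coset and the signs of $\xi$ determine those of $\xi'$, and conversely. Taking expectations and using $2^l\le s^C$, we obtain
\begin{equation}\label{eq:rect}
\|G_\Omega\|\le s^C\max_{P-P'\subset\Omega}\|G|_{P\times P'}\|\le s^C\max_{P-P'\subset\Omega}\big(b(P,V)\,b(P',V)\big)^{1/2},
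\end{equation}
where $P$ and $P'$ range over nonempty subsets of $X$.

Fix such $P$ and $P'$. For each $(\xi,\xi')\in P\times P'$, choose a level $k(\xi,\xi')\ge1$ at which $\xi-\xi'$ has a zero. This is where the orthogonality of $\Lambda$ is used. Since $Z_\Omega\cap V=\emptyset$, this zero is not both tame and visible. If it is cyclotomic, then the single point $\xi$ satisfies (I) with pivot $\xi'$. Otherwise it satisfies (II). The same is true with $\xi$ and $\xi'$ interchanged.

For $\xi\in X$, put
$$
O(\xi)=[1,s]\cup\{k>s:\theta_k(\xi)^2\le1/2\},
$$
a set of $s+m$ levels. If $v_k(\xi)\perp v_k(\xi')$, then $\theta_k(\xi)^2+\theta_k(\xi')^2\le1$ by Bessel's inequality. Hence $k(\xi,\xi')\in O(\xi)\cup O(\xi')$. Apply the minimax theorem to the indicator of the condition $k(\xi,\xi')\in O(\xi')$. After interchanging the roles of $P$ and $P'$ if necessary, we get a probability vector $\pi$ on $P'$ such that
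$$
\sum_{\xi'\in P'}\pi(\xi')\,1_{Y(\xi')}\ge\tfrac12\,1_P,\qquad Y(\xi')=\{\xi\in P:\ k(\xi,\xi')\in O(\xi')\}.
$$
Sort the points of $Y(\xi')$ by their level and by the data $(\tau,z\bmod1)$ or $(D_0,a,b)$. Allowing for the subdivision at the end of a round, we see that $Y(\xi')$ is a union of at most $C(s+m)$ sets, each obtained from $X$ by one move with pivot $\xi'$. By \eqref{eq:sub} and \eqref{eq:mono},
$$
b(P,V)\le C(s+m)\,b^* .
$$
We also have $b(P',V)\le b$. Now \eqref{eq:cellsum} and \eqref{eq:rect} give
$$
b\le\varepsilon+s^C\big((m+1)\,b^*\,b\big)^{1/2},
$$
and \eqref{eq:recur} follows from the inequality between the arithmetic and geometric means.

\medskip
By Step 3, the recursion \eqref{eq:recur} stops after at most $C$ stages. So the initial chain has $b\le s^C(m+1)^C\varepsilon$. By \eqref{eq:mono}, the same bound holds for $b(X_0,\emptyset)$. This is \eqref{eq:goal}, and Theorem \ref{thm:bessel} is proved.\qed

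\section{\bf Proof of Theorems \ref{thm:main} and \ref{thm:alg}}\label{sec:5}

We now drop the standing assumptions on $M$.

\begin{proof}[\bf Proof of Theorem \ref{thm:alg}]
Let $M^r$ be nondegenerate, and put $D_r=D+MD+\dots+M^{r-1}D$. By Theorem \ref{thm:DC}, the $N^r$ sums are distinct, so $\mu_{M,D}=\mu_{M^r,D_r}$. If $\chi_{M^r}$ had no integral factor, then Theorem \ref{thm:bessel} would contradict Lemma \ref{lem:pars} for the pair $(M^r,D_r)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
$(i)\Rightarrow(ii)$. If $M$ is nondegenerate, this is Theorem \ref{thm:alg} with $r=1$. Suppose that $\chi_M\in\Q[X]$. By Theorem \ref{thm:alg}, $M$ has an eigenvalue $\beta$ such that some power of $\beta$ is an algebraic integer. Then $\beta$ is an algebraic integer. Its minimal polynomial divides $\chi_M$, so it is an integral factor.

$(ii)\Rightarrow(i)$. Let $f$ be an integral factor that is irreducible over $\Q$, let $l=\deg f$, and let $M_0$ be its companion matrix. This is an expanding integer matrix, so $|\det M_0|\ge2$. The roots of $f$ are distinct eigenvalues of $M^*$. Hence $M^*$ has a real invariant subspace on which it is similar to $M_0^*$. By duality, there is a surjective linear map $\Pi:\R^d\to\R^l$ with $\Pi M=M_0\Pi$.

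Let $D^0$ and $D'$ be complete sets of representatives of $\Z^l/M_0\Z^l$ and $\Z^l/M_0^*\Z^l$. They satisfy the hypothesis of Theorem \ref{thm:DHL}, so $\mu_{M_0,D^0}$ has a spectrum $\Gamma$. Choose $D\subset\R^d$ that $\Pi$ maps bijectively onto $D^0$. Then $\Pi$ carries $\mu_{M,D}$ to $\mu_{M_0,D^0}$. By Theorem \ref{thm:DC}, the digits of a random point $x$, and hence $x$ itself, are almost surely determined by $\Pi x$. So composition with $\Pi$ maps $L^2(\mu_{M_0,D^0})$ isometrically onto $L^2(\mu_{M,D})$, and $\Pi^*\Gamma$ is a spectrum of $\mu_{M,D}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(i) An integral factor of $\chi_{M^r}$ of degree $l$ has constant term $\pm\rho^{-rl}$, which proves the first statement. If $M$ is rational, then $\rho^{-2}\in\Q$ because $M^*M=\rho^{-2}I$. By Theorem \ref{thm:main}, $\rho^{-2}=\beta\overline\beta$ for an algebraic integer $\beta$. Hence $\rho^{-2}\in\Z$.

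(ii) By Theorem \ref{thm:main}, $\chi_M\in\Z[X]$. So the $\Z[M]$-module generated by $\Z^d$ and $D$ is a finitely generated subgroup of $\Q^d$ of full rank. In a basis of this lattice, $M$ and $D$ are integral. The open set condition follows from Theorem \ref{thm:DC}.
\end{proof}

We close with three examples.

\begin{exam}\label{ex:1}
Let $M=\operatorname{diag}(4,5/2)$ and $D=\{(0,0),(1,1)\}$. The first coordinate carries $\mu_{M,D}$ to the spectral measure $\mu_{4,\{0,1\}}$ and determines the digits. As in the proof of Theorem \ref{thm:main}, $\mu_{M,D}$ is spectral. Its support is not contained in a line. So a spectrum forces only a factor of $\chi_M$ to be integral.
\end{exam}

\begin{exam}
Let $M$ be multiplication by $z\in\Q(i)$ on $\C=\R^2$, where $|z|>1$. By Theorem \ref{thm:main}, some $\mu_{M,D}$ is spectral if and only if $z\in\Z[i]$. For instance, $z=(6+8i)/5$ has modulus $2$, but no digit set gives a spectral measure.
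\end{exam}

\begin{exam}
Let $M=\operatorname{diag}\big(\frac{1+\sqrt5}2,\frac52,\frac53\big)$. This matrix is nondegenerate. Its first eigenvalue is an algebraic integer, but the conjugate of that number is not an eigenvalue, so $\chi_M$ has no integral factor. Hence $\mu_{M,D}$ is not spectral for any finite $D\subset\R^3$ with $\#D\ge2$.
\end{exam}

\begin{thebibliography}{99}
\small
\bibitem{AH} L.-X. An and X.-G. He, A class of spectral Moran measures, J. Funct. Anal. 266 (2014), 343--354.
\bibitem{ALW} L.-X. An, R. Liu and S. Wei, On self-affine spectral measures, arXiv:2612.21539.
\bibitem{AW} L.-X. An and C. Wang, On self-similar spectral measures, J. Funct. Anal. 280 (2021), 108821.
\bibitem{BK} Y. Bugeaud and H. Kaneko, On the digital representation of smooth numbers, Math. Proc. Cambridge Philos. Soc. 165 (2018), 533--540.
\bibitem{Dai} X.-R. Dai, When does a Bernoulli convolution admit a spectrum?, Adv. Math. 231 (2012), 1681--1693.
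\bibitem{DFY} X.-R. Dai, X.-Y. Fu and Z.-H. Yan, Spectrality of self-affine Sierpinski-type measures on $\R^2$, Appl. Comput. Harmon. Anal. 52 (2021), 63--81.
\bibitem{DC} Q.-R. Deng and J.-B. Chen, Uniformity of spectral self-affine measures, Adv. Math. 380 (2021), 107568.
\bibitem{DHL} D. E. Dutkay, J. Haussermann and C.-K. Lai, Hadamard triples generate self-affine spectral measures, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.
\bibitem{Ev} J.-H. Evertse, On sums of $S$-units and linear recurrences, Compositio Math. 53 (1984), 225--244.
\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, Unit Equations in Diophantine Number Theory, Cambridge University Press, 2015.
\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, Linear equations in variables which lie in a multiplicative group, Ann. of Math. 155 (2002), 807--836.
\bibitem{Fug} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.
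\bibitem{GM} X. Gao and J.-H. Ma, Decay rate of Fourier transforms of some self-similar measures, Acta Math. Sci. Ser. B 37 (2017), 1607--1618.
\bibitem{HHH} L. Hambardzumyan, H. Hatami and P. Hatami, Dimension-free bounds and structural results in communication complexity, Israel J. Math. 253 (2023), 555--616.
\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.
\bibitem{LW} I. {\L}aba and Y. Wang, On spectral Cantor measures, J. Funct. Anal. 193 (2002), 409--420.
\bibitem{Li} J. Li, Homogeneous spectral self-similar measures on the line satisfy the open set condition, arXiv:2612.20347.
\bibitem{Lu} Z.-Y. Lu, Integer reciprocal contraction ratios of self-similar spectral measures, arXiv:2611.38773.
\bibitem{Man} H. B. Mann, On linear relations between roots of unity, Mathematika 12 (1965), 107--117.
\bibitem{Pl} The open set condition for planar spectral self-affine measures, preprint, arXiv:2612.36826.
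\bibitem{Sch} W. M. Schmidt, The zero multiplicity of linear recurrence sequences, Acta Math. 182 (1999), 243--282.
\bibitem{Str} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, J. Anal. Math. 81 (2000), 209--238.
\bibitem{Tao} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, Math. Res. Lett. 11 (2004), 251--258.
\bibitem{VY} P. P. Varj\'u and H. Yu, Fourier decay of self-similar measures and self-similar sets of uniqueness, Anal. PDE 15 (2022), 843--858.
\bibitem{WX} S. Wu and Y. Xiao, Spectrality of a class of infinite convolutions on $\R$, arXiv preprint, December 2022.
\bibitem{Zha} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two, arXiv:2607.15632.
\end{thebibliography}
\end{document}
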